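# A one-page classification of the injective, flat and projective interval modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubenik and Milićević determined which interval persistence modules over ℝ are injective, flat or projective. Their proof uses flabby sheaves, Matlis duality and flatness of colimits. We derive all three classifications from one explicit quotient vector space. Apart from the definitions, we use only that a linear functional on a subspace extends to the whole space.

## 1. The theorem

Fix a field $k$. A *module* $M$ is a functor from $(\mathbb R,\le)$ to $k$-vector spaces, with no finiteness assumption. Morphisms are natural transformations. For $m\in M_s$ and $s\le t$, write $m|_t$ for the image of $m$ in $M_t$.

Intervals are nonempty. The *interval module* $k[I]$ is $k$ on $I$ and $0$ elsewhere, with identity maps inside $I$. Put $F_a=k[a,\infty)$. This module is free on one generator: a morphism $F_a\to M$ is the same as an element of $M_a$.

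The graded tensor product [BM, Definition 3.3] has degree $r$ part
$$
(M\otimes N)_r=\Big(\bigoplus_{s}M_s\otimes_k N_{r-s}\Big)\Big/\big\langle\, m|_t\otimes n-m\otimes n|_{r-s}\ :\ s\le t,\ m\in M_s,\ n\in N_{r-t}\,\big\rangle .
$$
A module $N$ is *flat* if $-\otimes N$ preserves injections. As always, the tensor product is right exact, so this means that $-\otimes N$ is exact. *Injective* and *projective* refer to the category of all modules.

A set $I$ is a *down-set* if $s\le t\in I$ implies $s\in I$. *Up-sets* are defined dually.

**Theorem** ([BM, Theorem 1.2]). *Let $I\subseteq\mathbb R$ be an interval.*

* *(a) $k[I]$ is injective if and only if $I$ is a down-set.*
* *(b) $k[I]$ is flat if and only if $I$ is an up-set.*
* *(c) $k[I]$ is projective if and only if $I=[a,\infty)$ for some $a\in\mathbb R$.*

Listed by type of interval, this is exactly the statement in [BM]:

| $I$ | injective | flat | projective |
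|---|---|---|---|
| $(-\infty,a)$ or $(-\infty,a]$ | yes | no | no |
| $[a,\infty)$ | no | yes | yes (free) |
| $(a,\infty)$ | no | yes | no |
| $\mathbb R$ | yes | yes | no |
| bounded | no | no | no |

## 2. Earlier proofs, and what is new

**The original proof.** The proof in [BM, §6] goes through the types of interval in turn. It uses five inputs:

1. the identification of modules with sheaves on the Alexandrov line;
2. the equivalence of injectivity and flabbiness [KS, Exercise II.10];
3. Matlis duality between flat and injective modules [Mi1, Remark 4.20];
4. flatness of filtered colimits of projective modules;
5. the computation of morphisms between up-set modules [Mi2, Proposition 3.10].

It does not treat the non-projectivity of $k[\mathbb R]$ explicitly. A recent analogue over $\mathbb R_+$ [Mć, §4] again works with flabby sheaves and filtered colimits.

**The shortest known route.** General structure theorems cover injectives (Höppner [H]), projectives (Höppner and Lenzing [HL]) and flat modules (Brune; see [Le, §3]). The shortest earlier route I know avoids these theorems and combines three separate arguments.

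* *Injectivity.* Botnan and Crawley-Boevey [BC, Lemma 2.1] use exactness of directed colimits to split every monomorphism out of a down-set module. The converse holds because injective modules have surjective structure maps.
* *Flatness.* An up-set module is a directed union of free modules, and directed colimits preserve flatness ([BM, §6], [Ba, §4.2]). The converse holds because flat modules are torsion-free.
* *Projectivity.* Projective modules are flat, which reduces the question to up-sets. For these there is a short splitting argument, as in Bao [Ba, Theorem 4.2].

**What is new.** The contribution is a single proof in place of these three. We attach a vector space $Q_I(M)$ to every interval $I$ and module $M$. Directly from the definitions, it computes both morphisms into interval modules and tensor products with them. This has three consequences.

* Both directions of (b) follow in one sentence from the proof of (a).
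* Part (c) is one evaluation of $Q$, with no preliminary reduction to up-sets.
* No theorem on sheaves, duality, colimits or flat modules is needed, and there is no case distinction on endpoints.

The underlying ideas are classical. For a down-set $I$, the space $Q_I(M)$ is the colimit used in [BC], and passing to a common upper bound is the usual reason such colimits are exact. Identities (1) and (2) below are a concrete instance of the tensor–Hom adjunction behind Lambek's flatness criterion [La]. Splitting a free cover is also the starting point for (c) in [BM] and [Ba].

## 3. The proof

Let $e_s\in k[I]_s$ be $1$ if $s\in I$ and $0$ otherwise. Then $e_s|_t=e_t$ whenever $s\in I$ and $s\le t$.

For a module $M$, let $Q_I(M)$ be the quotient of $\bigoplus_{s\in\mathbb R}M_s$ by the following relations on elements $m\in M_s$:
$$
\text{(R1)}\quad m=0\ \text{ if } s\notin I,\qquad\qquad
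\text{(R2)}\quad m=m|_t\ \text{ if } s\le t\in I .
$$
Write $^*$ for the linear dual. Then, naturally in $M$,
$$
\operatorname{Hom}(M,k[I])=Q_I(M)^*, \tag{1}
$$
$$
(M\otimes k[I])_r=Q_{r-I}(M). \tag{2}
$$

For (1), a morphism $M\to k[I]$ is a family of functionals $f_s\colon M_s\to k$ with $f_s=0$ for $s\notin I$ and $f_s(m)=f_t(m|_t)$ for $s\le t\in I$. (Naturality is automatic when $t\notin I$.) These conditions say that $f$ respects (R1) and (R2).

For (2), send $m\in M_s$ to $m\otimes e_{r-s}$. This maps $\bigoplus_s M_s$ onto $\bigoplus_s M_s\otimes_k k[I]_{r-s}$ and kills exactly the summands with $s\notin r-I$, which is (R1). The tensor relations are $m|_t\otimes e_{r-t}=m\otimes e_{r-s}$ for $s\le t\in r-I$, which is (R2).

**Proof of (a).** We prove the cycle
$$
I\text{ is a down-set}\ \Rightarrow\ Q_I\text{ preserves injections}\ \Rightarrow\ k[I]\text{ is injective}\ \Rightarrow\ I\text{ is a down-set}.
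$$

Let $I$ be a down-set and $N\subseteq M$. Suppose $v\in\bigoplus_{s\in I}N_s$ vanishes in $Q_I(M)$. Since (R2) involves only degrees in $I$, the vector $v$ is a finite sum of differences $m-m|_t$ with all degrees in $I$. Choose $u\in I$ at least as large as these degrees, and push every term forward to degree $u$. Each difference becomes $0$, so $v|_u=0$. By (R2), $v=v|_u=0$ in $Q_I(N)$.

If $Q_I(N)\to Q_I(M)$ is injective, every functional on $Q_I(N)$ extends to $Q_I(M)$. By (1), every morphism $N\to k[I]$ then extends to $M$.

Let $k[I]$ be injective and $s\le t\in I$. The morphism $F_t\to k[I]$ given by $e_t$ extends to $F_s\supseteq F_t$. So $e_t\neq0$ comes from $k[I]_s$, and $s\in I$.

**Proof of (b).** By (2) and the cycle, $k[I]$ is flat if and only if every $r-I$ is a down-set, that is, if and only if $I$ is an up-set.

**Proof of (c).** The module $F_a$ is projective because $\operatorname{Hom}(F_a,M)=M_a$.

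Conversely, let $k[I]$ be projective. The surjection $\bigoplus_{a\in I}F_a\to k[I]$ given by the elements $e_a$ has a section. Some component $k[I]\to F_a$ of this section is nonzero, with $a\in I$. Put $J=[a,\infty)$. By (1), $Q_J(k[I])\ne0$. This space is spanned by the $e_s$, and in it
$$
e_s=e_a\ \text{ for } s\in I\cup J,\qquad\qquad e_s=0\ \text{ for } s\notin I\cap J .
$$
The first equality is (R2), applied to $e_s$ if $s\le a$ and to $e_a$ if $a\le s$. The second holds by (R1) and the definition of $e_s$. Hence $e_a\neq 0$ in this space, and $I\cup J=I\cap J$. Thus $I=J$. ∎

The one fact we quoted, extension of functionals, cannot be avoided. It is what injectivity of $k[\mathbb R]$ says about an inclusion of constant modules.

## 4. Complements

Nothing in this section is needed for the theorem.

### 4.1. Several parameters

Replace $\mathbb R$ by any preordered set $P$. An interval is now a nonempty convex subset in which any two points are joined by a finite zigzag of comparable points. Write $[a,\infty)=\{s:s\ge a\}$. The same proof gives the following statement, which covers the multiparameter results [BM, Example 2.16 and Proposition 6.8]. For posets, the injective and projective parts are known from [H], [BC] and [HL].

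**Proposition.** *Let $I\subseteq P$ be an interval. Then $k[I]$ is injective if and only if $I$ is an upward directed down-set. It is projective if and only if $I=[a,\infty)$ for some $a$. If $P$ is a preordered abelian group, $k[I]$ is flat if and only if $I$ is a downward directed up-set.*

*Proof.* Identities (1) and (2) are unchanged. In the cycle, read "upward directed down-set" for "down-set". Directedness supplies the bound $u$.

The last implication must now also give directedness. Suppose $a,b\in I$ have no common upper bound in $I$, and put $U=[a,\infty)\cup[b,\infty)$. If $s\in U$ and $s\le t\in I$, then $s\ge a$ if and only if $t\ge a$. So there is a morphism $k[U]\to k[I]$ that is $1$ on $I\cap[a,\infty)$ and $0$ elsewhere. An extension to $k[P]$ would be constant on the connected set $I$, yet equal to $1$ at $a$ and $0$ at $b$. Thus $k[I]$ is not injective. This closes the cycle, and the flatness statement follows as before.

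For projectivity, we again obtain $Q_J(k[I])\ne0$ with $J=[a,\infty)$ and $a\in I$. In this space $e_s=e_a$ for $s\in J$, and $e_s=0$ otherwise. So $e_a\ne0$ and $J\subseteq I$. If $s\in I$ and $s\le t\in J$, then $e_s=e_t\ne0$, so $s\in J$. Hence $J$ is closed both upward and downward in the connected set $I$, and $J=I$. ∎

### 4.2. The four formulas of [BM, Proposition 1.1]

Let $a<b$. As in [PSS], use the free resolution $0\to F_b\to F_a\to k[a,b)\to0$. By (2), $(M\otimes F_a)_r=M_{r-a}$. The graded Hom satisfies $\underline{\operatorname{Hom}}(F_a,M)_r=M_{r+a}$. Therefore, for the pair $(k[a,b),M)$ in degree $r$:

* $\operatorname{Tor}_1$ and $\otimes$ are the kernel and cokernel of the structure map $M_{r-b}\to M_{r-a}$;
* $\underline{\operatorname{Hom}}$ and $\operatorname{Ext}^1$ are the kernel and cokernel of the structure map $M_{r+a}\to M_{r+b}$.

For $M=k[c,d)$, the map $M_s\to M_t$ has nonzero kernel exactly when $c\le s<d\le t$. It has nonzero cokernel exactly when $s<c\le t<d$. Each of the four modules is a submodule or quotient of a shift of $M$, so it is determined by its support:
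$$
\begin{aligned}
k[a,b)\otimes k[c,d)&=k[a+c,\ \min\{a+d,b+c\}),\\
\operatorname{Tor}_1(k[a,b),k[c,d))&=k[\max\{a+d,b+c\},\ b+d),\\
\underline{\operatorname{Hom}}(k[a,b),k[c,d))&=k[\max\{c-a,d-b\},\ d-a),\\
\operatorname{Ext}^1(k[a,b),k[c,d))&=k[c-b,\ \min\{c-a,d-b\}).
\end{aligned}
$$

### 4.3. An apparent counterexample

A passing remark in an arXiv version of [BS] says that the diagonal map $k(-\infty,0)\to\prod_{n\ge1}k(-\infty,-1/n)$ does not split. That would contradict (a), but the map does split.

Extend the functional "eventual value" from the eventually constant sequences to a functional $\lambda$ on $k^{\mathbb N}$. In degree $s<0$, an element of the product is a sequence indexed by $n>-1/s$. Pad it with zeros and apply $\lambda$. Structure maps between negative degrees discard only finitely many terms, which does not change the value of $\lambda$. Together with the zero map in degrees $s\ge0$, this defines a retraction.
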